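\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\IG}{I^{\rm G}}
\newcommand{\It}{I^{(2)}}
\newcommand{\Imin}{I^{\min}_\beta}
\newcommand{\Imax}{I^{\max}_\beta}

\title{Large deviations for the extreme eigenvalues of sample covariance matrices in proportional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W=\frac1nCC^T$, where $C$ is a $k\times n$ matrix whose entries are i.i.d.\ with mean zero and variance one. Fey, van der Hofstad and Klok bounded the large deviation rates of the extreme eigenvalues of $W$ for bounded symmetric entries and $k=o(n/\log\log n)$. Uwamariya and Yang reached sub-Gaussian entries and $k=o(n)$.

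We treat $k/n\to\beta$. For the smallest eigenvalue we find the exact lower tail rate for every $\beta\in[0,1)$, with no further assumption on the entries. For the largest eigenvalue we prove a large deviation principle for every $\beta\in(0,\infty)$, provided that $t^{-2}\log\E e^{tC_{11}}$ has a finite limit as $|t|\to\infty$. This covers all bounded entries.

For $\pm1$ entries we prove the conjecture of Fey, van der Hofstad and Klok that the rate of the smallest eigenvalue has a phase transition at $0.253\ldots$. As a result, the rate is explicit for every $\beta<1$.
\end{abstract}

\section{Introduction}

Let $C$ be a $k\times n$ matrix of i.i.d.\ real entries with mean $0$ and variance $1$, and let $W=\frac1nCC^T$ be its sample covariance matrix. When $k/n\to\beta>0$, the empirical eigenvalue distribution of $W$ tends to the Marchenko--Pastur law $\mu_\beta$, which has edges $b_\pm=(1\pm\sqrt\beta)^2$ \cite{MP}. With a finite fourth moment, $\lmax\to b_+$ \cite{YBK} and, for $\beta<1$, $\lmin\to b_-$ \cite{BY}. Tikhomirov \cite{T} showed that two moments suffice for the latter limit.

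For Wishart matrices, whose entries are normal, the probability that an extreme eigenvalue lies away from $[b_-,b_+]$ can be computed from the joint eigenvalue density \cite{MV,KP}. For other entries the problem was studied by Fey, van der Hofstad and Klok \cite{FHK}, who were motivated by decoding in mobile communication systems. For bounded symmetric entries and $k=o(n/\log\log n)$, their Theorem 3.1 identifies the rates, up to one-sided limits, with an infimum $I_\infty$ of Cram\'er rate functions. Uwamariya and Yang \cite{UY} extended this to sub-Gaussian entries and $k=o(n)$. For $\pm1$ entries, $I_\infty(\alpha)$ was computed in \cite{FHK} for $\alpha\ge\frac12$ and conjectured for $0<\alpha<\frac12$.

For $\beta>0$, Guionnet and Husson \cite{GH} proved that $\lmax$ has the Wishart rate when $\E e^{tC_{11}}\le e^{t^2/2}$ for all $t$. Husson and McKenna \cite{HM} removed a technical assumption from that result, and remarked that $\lmin$ cannot have the Wishart rate for $\pm1$ entries. We know of no earlier determination of the rate of $\lmin$ for non-Gaussian entries and $\beta>0$. For Wigner matrices, non-universal rates for the largest eigenvalue were found in \cite{AGH}. Cook, Ducatez and Guionnet \cite{CDG} then proved a full large deviation principle under conditions that include a bounded second derivative of the log-Laplace transform.

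We prove three results.
\begin{itemize}
\item Theorem \ref{thm-min} gives the rate of $\lmin$ for all $\beta\in[0,1)$ and all entries of finite variance. The law of the entries enters only through $I_\infty$, by a one-dimensional minimization.
\item Theorem \ref{thm-max} gives the large deviation principle for $\lmax$ for all $\beta>0$ and a class of sub-Gaussian entries containing all bounded ones.
\item Theorem \ref{thm-pm} proves the conjecture of \cite{FHK}.
\end{itemize}

The first two proofs tilt the law of $C$ by a Gaussian integral, a variant of the spherical integral of \cite{GH}. From \cite{CDG} we take two ideas: restricting the integral according to the large coordinates of the eigenvector, and finding the right tilt by the intermediate value theorem.

Section \ref{sec-min} deals with $\lmin$ for general entries, Section \ref{sec-max} with $\lmax$, and Section \ref{sec-pm} with $\pm1$ entries.

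\section{The smallest eigenvalue for general entries of $C$}\label{sec-min}

\subsection{Large deviations for $\lmin$}
Throughout, the law of the entries is fixed and satisfies
\begin{equation}\label{ass}
\E[C_{ij}]=0,\qquad \E[C_{ij}^2]=1,
\end{equation}
and $k=k_n\to\infty$ with $k/n\to\beta$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $Z$ for an independent standard normal variable. For $x\in\ell^2$ put
\[
S_x=\sum_jx_jC_{j1},\qquad \phi_x(s)=\E[e^{-sS_x^2/2}].
\]
For a unit vector $x$ and $0\le\alpha\le1$, the Cram\'er rate function of $S_x^2$ is
\[
J_x(\alpha)=\sup_{s\ge0}\big(-\tfrac12s\alpha-\log\phi_x(s)\big).
\]
As in \cite{FHK}, $I_k(\alpha)$ and $I_\infty(\alpha)$ are the infima of $J_x(\alpha)$ over the unit vectors of $\R^k$ and of $\ell^2$. For normal entries they equal $\IG(\alpha)=\frac12(\alpha-1-\log\alpha)$. Define
\begin{equation}\label{Imin}
\Imin(\alpha)=\min_{\alpha\le a\le1}\Big\{I_\infty(a)+\frac12\int_\alpha^a\Big(\frac1t-1-\frac{\beta}{t-\alpha}\Big)_+dt\Big\}.
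\end{equation}

\begin{theorem}\label{thm-min}
Assume (\ref{ass}) and $0\le\beta<1$. Then, for all $0<\alpha<b_-$,
\[
\lim_{n\to\infty}-\frac1n\log\PP(\lmin\le\alpha)=\Imin(\alpha).
\]
The function $\Imin$ is positive, continuous and non-increasing on $(0,b_-)$, and $I_0^{\min}=I_\infty$.

For $\beta>0$, $\lmin$ satisfies the large deviation principle with speed $n$. Its rate function is $\Imin$, extended by its limits at $0$ and $b_-$, and by $+\infty$ outside $[0,b_-]$.
\end{theorem}

We first rewrite (\ref{Imin}) for $\beta>0$. The integrand is positive exactly between the two roots $a_-<a_+$ of $(1-a)(a-\alpha)=\beta a$, which lie in $(\alpha,1)$. Since $I_\infty$ is non-increasing and $I_\infty(1)=0$,
\begin{equation}\label{Imin2}
\Imin(\alpha)=\min\Big\{V(a_+),\ \min_{a_-\le a\le a_+}\big(V(a)+I_\infty(a)\big)\Big\},
\end{equation}
where
\[
V(a)=\frac12\int_{a_-}^a\Big(\frac1t-1-\frac\beta{t-\alpha}\Big)dt .
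\]
The two terms in (\ref{Imin2}) correspond to two strategies. In the first, all rows contribute equally. In the second, a few rows produce a direction of sample variance $a$, at cost $I_\infty(a)$, and the other rows complete the deviation, at cost $V(a)$.

\subsection{Preliminaries}
The variables $S_x^2$, $\|x\|\le1$, are uniformly integrable. To see this, split $C_{j1}$ into a bounded centered part and a part of small variance. The sums formed from the first part have uniformly bounded fourth moments.

Suppose that $x=z^{(n)}+u$, where $z^{(n)}\to z$ in $\ell^2$, $\|u\|_\infty\to0$ and $\|u\|^2\to\rho$. Then $\|x\|^2\to\|z\|^2+\rho$, and Lindeberg's theorem gives
\begin{equation}\label{clt}
S_x\Rightarrow S_z+\sqrt\rho\,Z,\qquad \phi_x(s)\to\frac1{\sqrt{1+\rho s}}\,\phi_z\Big(\frac s{1+\rho s}\Big).
\end{equation}

\begin{lemma}\label{lem-I}
On $(0,1]$, $I_\infty$ is continuous, $I_k\downarrow I_\infty$, and $\IG-I_\infty$ is non-increasing. Moreover, $I_\infty(\alpha)>0$ for $\alpha<1$.
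\end{lemma}

\begin{proof}
Uniform integrability gives $\phi_x(s)=1-s/2+o(s)$ as $s\downarrow0$, uniformly over unit vectors. This proves positivity.

Let $0<\alpha'<\alpha\le1$ and write $\alpha=\tau+(1-\tau)\alpha'$. Fix a unit vector $x$. By (\ref{clt}) with $z=\sqrt{1-\tau}\,x$ and $\rho=\tau$, there are unit vectors $x_k\in\R^k$ with $\phi_{x_k}\to\phi$, where
\[
\sqrt{1+s}\,\phi(s)=\sqrt{1+s'}\,\phi_x(s'),\qquad \frac1{1+s'}=\tau+\frac{1-\tau}{1+s}.
\]
The number $\alpha(1+s')$ lies between $1$ and $\alpha'(1+s)$. Hence
\begin{align*}
-\tfrac12s\alpha'-\log\phi(s)&=\IG(\alpha')-\IG(\alpha'(1+s))-\log\big(\sqrt{1+s}\,\phi(s)\big)\\
&\le\IG(\alpha')-\IG(\alpha(1+s'))-\log\big(\sqrt{1+s'}\,\phi_x(s')\big)\\
&\le\IG(\alpha')-\IG(\alpha)+J_x(\alpha).
\end{align*}
The left side tends to $-\infty$ as $s\to\infty$. By concavity in $s$, its supremum is therefore the limit of $J_{x_k}(\alpha')$. Optimizing over $x$,
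\[
I_\infty(\alpha)\le I_\infty(\alpha')\le\lim_kI_k(\alpha')\le I_\infty(\alpha)+\IG(\alpha')-\IG(\alpha).
\]
The remaining claims follow.
\end{proof}

By the lemma, (\ref{Imin}) is jointly continuous in $(\alpha,\beta)$ and positive for $\alpha<b_-$, and for $\beta=0$ the minimum is attained at $a=\alpha$. It is non-increasing in $\alpha$ because the integrand is, and because $I_\infty$ is non-increasing. So only the probabilistic claims of Theorem \ref{thm-min} remain. We assume $\beta>0$ until the last step of the proof.

Let $\widetilde W\le W$ be obtained by setting to zero each column of $C$ whose squared norm exceeds $2k$. Then ${\rm tr}\,\widetilde W\le2k$.

\begin{lemma}\label{lem-esd}
Let $0<\beta<\infty$. There are events $G_n$, invariant under permutations of rows and columns, with $\frac1n\log\PP(G_n^c)\to-\infty$, on which the empirical eigenvalue distributions of $W$ and $\widetilde W$ tend weakly to $\mu_\beta$, uniformly.
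\end{lemma}

\begin{proof}
Fix $\delta,\eps>0$. Write $C=C'+C''+C'''$ according to whether the modulus of an entry is at most $M$, lies in $(M,\eps\sqrt n]$, or is larger.

The number of non-zero entries of $C'''$ is binomial with mean $o(n)$, and so is the number of columns removed in $\widetilde W$. Each exceeds $\delta n$ with superexponentially small probability.

For $M$ large, $\|C''\|_{\rm HS}^2$ is a sum of independent variables in $[0,\eps^2n]$ with total mean at most $\delta^2n^2/4$. By the Chernoff bound it exceeds $\delta^2n^2$ with probability at most $e^{-\delta^2n/(2\eps^2)}$.

Since $C'$ has bounded i.i.d.\ entries, the empirical singular value distribution of $C'/\sqrt n$ leaves a given weak neighborhood of its limit with probability at most $e^{-cn^2}$ \cite{GZ}. As $M\to\infty$, that limit tends to the one for $C/\sqrt n$.

Combine these bounds by the rank and Hoffman--Wielandt inequalities for singular values, and let $\eps\downarrow0$. Every fixed neighborhood of $\mu_\beta$ is then left with superexponentially small probability. Finally, let the neighborhoods shrink slowly with $n$.
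\end{proof}

Call a sequence of vectors $u$ \emph{flat} if
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\sum_ju_j^2\,1\{\sqrt n|u_j|>L\}=0.
\]
Call it \emph{intermediate} if its non-zero entries satisfy $n^{-1/2}\ll|u_j|\ll1$ uniformly. In both cases $\|u\|_\infty\to0$.

\begin{lemma}\label{lem-prof}
Let $E_n$ be events invariant under permutations of rows and columns. Every subsequence has a further subsequence with events $E_n'\subset E_n$, $\PP(E_n')\ge e^{-o(n)}\PP(E_n)$, on which a unit eigenvector for a given extreme eigenvalue has the form
\[
v=z^{(n)}+w+u+o(1).
\]
Here $z^{(n)}$ and $w$ are deterministic, with disjoint supports in a deterministic set $N$ of $o(n)$ indices. Further, $z^{(n)}\to z$ in $\ell^2$, $w$ is intermediate with $\|w\|^2\to\gamma$, and $u$ vanishes on $N$ and is a rearrangement of a deterministic flat vector.

The same holds simultaneously for a pair of left and right singular vectors of $C$.
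\end{lemma}

\begin{proof}
Round the coordinates of $v$ towards zero to multiples of $n^{-3/4}$. Up to order, there are at most $(k+1)^{2n^{3/4}+1}=e^{o(n)}$ outcomes. We may thus assume that $v$ is within $o(1)$ of a rearrangement of a deterministic unit vector $\bar v$ with $|\bar v_1|\ge|\bar v_2|\ge\cdots$.

Along a subsequence, $\bar v\to z$ coordinatewise. Let $z^{(n)}$ consist of the first $m_n$ coordinates, where $m_n\to\infty$ so slowly that $z^{(n)}\to z$ in $\ell^2$. The other coordinates are at most $m_n^{-1/2}$ in modulus. Along a further subsequence, the sum of the squares of those that are at most $L/\sqrt n$ has a limit $g_L$, for every integer $L$. Take $L_n\to\infty$ so slowly that the sum for $L_n$ tends to $\sup_Lg_L$. These coordinates form a flat vector, and the remaining $o(n)$ form $w$.

There are $e^{o(n)}$ ways to place a set of $o(n)$ indices, and the unit ball in dimension $o(n)$ has an $o(1)$-net of size $e^{o(n)}$. So the rearranged $z^{(n)}+w$ takes $e^{o(n)}$ values up to an error $o(1)$. Choose the most likely one and permute the rows. For a pair of vectors, treat both at each step.
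\end{proof}

\subsection{Proof of Theorem \ref{thm-min}: upper bound on the probability}\label{sec-up}
On $\R^d$, let $m(dx)=(n/2\pi)^{d/2}dx$. For $\lambda<\lmin$ and for every fixed $x$, respectively,
\begin{align}
\int e^{-\frac n2\langle x,(W-\lambda)x\rangle}m(dx)&=\det(W-\lambda)^{-1/2},\label{det}\\
\E\big[e^{-\frac n2\langle x,(W-\lambda)x\rangle}\big]&=e^{n\lambda\|x\|^2/2}\phi_x(1)^n.\label{ann}
\end{align}
The ball $\|u\|^2\le\rho$ in $\R^k$ has $m$-measure $\exp\big(\frac{n\beta}2\log\frac{e\rho}\beta+o(n)\big)$. For $\lambda<b_-$ put
\[
f_\lambda(\rho)=\frac12\Big(\beta\log\frac{e\rho}\beta-\log(1+\rho)+\lambda\rho\Big),\qquad \rho_\lambda=\beta\int\frac{\mu_\beta(dt)}{t-\lambda}.
\]
The Marchenko--Pastur equation says that $\rho_\lambda$ is the smallest positive zero of $f_\lambda'$. It follows that
\begin{equation}\label{logdet}
f_\lambda(\rho_\lambda)=-\frac\beta2\int\log(t-\lambda)\,\mu_\beta(dt),
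\end{equation}
because both sides have derivative $\rho_\lambda/2$ and their difference vanishes as $\lambda\to-\infty$. Define
\[
F_\lambda(z,\rho)=f_\lambda(\rho_\lambda)-f_\lambda(\rho)-\frac\lambda2\|z\|^2-\log\phi_z\Big(\frac1{1+\rho}\Big).
\]
For $\lambda>0$, take $a_\pm$ and $V$ with $\alpha=\lambda$. For a unit vector $e$, the substitution $a=\lambda(1+\rho)$, $s=r^2/(1+\rho)$ sends $\rho_\lambda$ to $a_-$ and gives
\begin{equation}\label{FV}
F_\lambda(re,\rho)=V(a)+\big[-\tfrac12sa-\log\phi_e(s)\big].
\end{equation}

Since $\widetilde W\le W$ and $[0,\alpha]$ is compact, it suffices to show that
\[
\limsup_n\tfrac1n\log\PP(E_n)\le-\Imin(\alpha),\qquad E_n=G_n\cap\{|\lmin(\widetilde W)-\lambda|\le\eps_n\},
\]
for each $\lambda\in[0,\alpha]$ and each sequence $\eps_n\to0$. Apply Lemma \ref{lem-prof} to a subsequence attaining the limsup. On $E_n'$, the eigenvector is $v=z^{(n)}+v'$, with $\|v'\|_\infty\to0$ and $\|v'\|^2\to1-\|z\|^2$.

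Let $A=\widetilde W-\lambda+\eta_n$, where $\eta_n\ge2\eps_n$ tends to zero slowly enough. By Lemma \ref{lem-esd}, the trace bound and (\ref{logdet}), uniformly on $E_n'$,
\[
(\det A)^{-1/2}=e^{nf_\lambda(\rho_\lambda)+o(n)},\qquad \tfrac1n{\rm tr}\,A^{-1}\to\rho_\lambda .
\]
Let $\xi$ be centered normal with covariance $(nA)^{-1}\le2/(n\eta_n)$. With probability tending to one, $\|\xi\|^2=\rho_\lambda+o(1)$, while $\|\xi\|_\infty$ and $\langle\xi,v'\rangle$ are $o(1)$. Fix $r\ge0$ and put $\rho(r)=\rho_\lambda+r^2(1-\|z\|^2)$. For these $\xi$ and a suitable $\delta_n\to0$, the vector $x=rv+\xi$ lies in the deterministic set
\[
B_n=\big\{rz^{(n)}+u:\ \|u\|_\infty\le\delta_n,\ \big|\|u\|^2-\rho(r)\big|\le\delta_n\big\}.
\]
Also $\langle x,Ax\rangle=\langle\xi,A\xi\rangle+o(1)$, because $\|Av\|\le2\eta_n$. Therefore
\[
\int_{B_n}e^{-\frac n2\langle x,Ax\rangle}m(dx)\ge e^{nf_\lambda(\rho_\lambda)+o(n)}\qquad\text{on }E_n'.
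\]
Now take expectations. Replacing $W$ by $\widetilde W$ changes $\phi_x(1)\ge e^{-\|x\|^2/2}$ in (\ref{ann}) by $o(1)$. By (\ref{clt}) and the volume of the ball,
\begin{equation}\label{upF}
\limsup_n\tfrac1n\log\PP(E_n)\le-\sup_{r\ge0}F_\lambda(rz,\rho(r)).
\end{equation}

It remains to bound this supremum. Write $z=\|z\|e$ with $e$ a unit vector, and first let $\lambda>0$. If $\|z\|=1$, the supremum is $J_e(a_-)$ by (\ref{FV}). If $\|z\|<1$, increase $r$ until $a=\lambda(1+\rho(r))$ reaches $a_+$. The bracket in (\ref{FV}) is evaluated at $s=r^2\|z\|^2/(1+\rho(r))$. It is concave in $s$ and vanishes at $s=0$, and its partial derivative in $s$ is positive when $r=0$. There are two possibilities.
\begin{itemize}
\item This derivative vanishes at some $r$. There $F_\lambda=V(a)+J_e(a)$.
\item It stays positive. Then the bracket is non-negative at the end, where $F_\lambda\ge V(a_+)$.
\end{itemize}
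By (\ref{Imin2}), the supremum is always at least $\Imin(\lambda)\ge\Imin(\alpha)$.

Finally let $\lambda=0$. If $\|z\|=1$, the supremum is $J_e(0)\ge I_\infty(\alpha)\ge\Imin(\alpha)$. If $\|z\|<1$, it is infinite, since $\beta<1$ gives $f_0(\rho)\to-\infty$ as $\rho\to\infty$. This proves the upper bound.

\subsection{Proof of Theorem \ref{thm-min}: lower bound on the probability}
Under $\QQ_x$, let the columns of $C$ be i.i.d.\ with density $q_x=e^{-S_x^2/2}/\phi_x(1)$ relative to their original law. Note that $q_x\le e^{\|x\|^2/2}$. Put $\ell_n(x)=\E_{\QQ_x}[\lmin]$.

\begin{lemma}\label{lem-conc}
For each $K$, the functions $\ell_n$ are uniformly equicontinuous on $\|x\|\le K$, and $\E_{\QQ_x}|\lmin-\ell_n(x)|\to0$ uniformly there.
\end{lemma}

\begin{proof}
Let $Y=n\lmin$. Let $Y_i$ be its value after removing the $i$th column $C_i$, and let $v_i$ be a corresponding unit eigenvector, independent of $C_i$. Then
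\[
0\le Y-Y_i\le\langle v_i,C_i\rangle^2 .
\]
Since $q_x$ is bounded, the variables $Y-Y_i$ are uniformly integrable. Reveal the columns one at a time. The martingale differences of $Y$ are $\E[Y-Y_i\mid\mathcal F_i]-\E[Y-Y_i\mid\mathcal F_{i-1}]$, so they are uniformly integrable too. Truncating them gives $\E_{\QQ_x}|Y-\E_{\QQ_x}Y|=o(n)$.

Changing the law of one column at a time, the same inequality gives
\[
|\ell_n(x)-\ell_n(x')|\le\sup_{\|v\|=1}\E\big[S_v^2\,|q_x-q_{x'}|\big].
\]
The densities are bounded and $\E|q_x-q_{x'}|=O(\|x-x'\|)$, so uniform integrability finishes the proof.
\end{proof}

Fix $0<\lambda<\alpha<b_-$. We shall prove that
\begin{equation}\label{low}
\liminf_n\tfrac1n\log\PP(\lambda<\lmin<\alpha)\ge-\Imin(\lambda).
\end{equation}
Put $\lambda_0=(\lambda+\alpha)/2$ and $E_n=G_n\cap\{|\lmin-\lambda_0|\le(\alpha-\lambda)/4\}$. We use a continuous path $(r(\theta),\rho(\theta))$, $0\le\theta\le1$, starting at $(0,0)$, and a finitely supported unit vector $e$. There are two kinds of path.
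\begin{itemize}
\item[(i)] Keep $r=0$ and increase $\rho$ to a large value. Put $R=V(a_+)$.
\item[(ii)] Fix $a\in[a_-,a_+]$ and $e$ with $J_e(a)<\infty$. Increase $\rho$ to $a/\lambda-1$ with $r=0$, and then increase $r$ to a large value. Put $R=V(a)+J_e(a)$.
\end{itemize}
By (\ref{FV}), $F_\lambda(re,\rho)\le R$ on the part of the path where $\rho\ge\rho_\lambda$. By (\ref{Imin2}) and Lemma \ref{lem-I}, it suffices to show $\PP(E_n)\ge e^{-nR-o(n)}$.

For a unit vector $\omega\in\R^k$ with $\|\omega\|_\infty\le n^{-1/4}$, consider $x=re+\sqrt\rho\,\omega$ along the path. At the start, $\liminf_n\ell_n(0)\ge b_-$ by the upper bound already proved. Everywhere, (\ref{clt}) and a Gaussian integration give
\[
\ell_n(x)\le\frac{\E[S_x^2q_x]}{\|x\|^2}\to\frac1{r^2+\rho}\Big(\frac{r^2}{(1+\rho)^2}\,\frac{\E[S_e^2e^{-sS_e^2/2}]}{\phi_e(s)}+\frac\rho{1+\rho}\Big),\qquad s=\frac{r^2}{1+\rho},
\]
uniformly in $\omega$. In case (i) the limit is $1/(1+\rho)$. In case (ii) it tends, as $r\to\infty$, to
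\[
\frac{{\rm ess\,inf}\,S_e^2}{(1+\rho)^2}\le\frac a{(1+\rho)^2}<\lambda .
\]
So we may end the path where the limit is below $\lambda$. For large $n$ and every such $\omega$, there is then a $\theta$ with $\ell_n(x)=\lambda_0$.

These $\omega$ make up more than half of the sphere. Hence there are $\theta_n$ and a set $\Omega_n$ of them, of normalized measure at least $1/(2n)$, with a crossing within $1/n$ of $\theta_n$. Passing to subsequences, assume $\theta_n\to\theta$, and let $(r,\rho)$ be the corresponding point. Equicontinuity at $x=0$ shows that $\rho>0$. The set
\[
B_n=\big\{r(\theta_n)e+\sqrt t\,\omega:\ \omega\in\Omega_n,\ 0\le t-\rho(\theta_n)\le1/n\big\}
\]
has $m$-measure $\exp\big(\frac{n\beta}2\log\frac{e\rho}\beta+o(n)\big)$. On it, $\ell_n=\lambda_0+o(1)$. Since $d\QQ_x/d\PP\le e^{O(n)}$, Lemmas \ref{lem-esd} and \ref{lem-conc} give $\QQ_x(E_n)\ge\frac12$ for $x\in B_n$. By (\ref{det}), for every $\lambda'\le\lambda$,
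\[
\frac12\int_{B_n}\E\big[e^{-\frac n2\langle x,(W-\lambda')x\rangle}\big]m(dx)\le\E\big[1_{E_n}\det(W-\lambda')^{-1/2}\big]\le\PP(E_n)\,e^{nf_{\lambda'}(\rho_{\lambda'})+o(n)}.
\]
The last step uses (\ref{logdet}), and that $\log(t-\lambda')$ is continuous and bounded below where the eigenvalues lie. By (\ref{clt}) and (\ref{ann}),
\[
\PP(E_n)\ge e^{-nF_{\lambda'}(re,\rho)-o(n)}.
\]
If $\rho\ge\rho_\lambda$, take $\lambda'=\lambda$. Otherwise $r=0$, and we take the $\lambda'<\lambda$ with $\rho_{\lambda'}=\rho$, for which $F_{\lambda'}=0$. This proves (\ref{low}).

Letting $\lambda\uparrow\alpha$ gives the limit in the theorem. The large deviation principle follows from this limit, (\ref{low}) and Lemma \ref{lem-esd}, which rules out values above $b_-$.

Finally let $\beta=0$. Adding rows to $C$ can only decrease $\lmin$. So the liminf of $-\frac1n\log\PP(\lmin\le\alpha)$ is at least $\lim_{\beta'\downarrow0}I^{\min}_{\beta'}(\alpha)=I_\infty(\alpha)$. Cram\'er's theorem for $\langle x,Wx\rangle$ bounds the limsup by $J_x(\alpha)$ for each finitely supported unit vector $x$, and hence by $I_\infty(\alpha)$. \qed

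\subsection{Comparison with Wishart matrices}
When $I_\infty=\IG$, the expression minimized in (\ref{Imin}) is non-increasing in $a$. The Wishart rate is therefore $V(a_+)$.

\begin{corollary}\label{cor-thr}
Assume (\ref{ass}) and $0<\beta<1$. There is an $\alpha_c\in[0,b_-)$ such that $\Imin$ equals the Wishart rate on $(\alpha_c,b_-)$ and is strictly smaller on $(0,\alpha_c)$.
\end{corollary}

\begin{proof}
The difference of the two rates is
\[
\max_{\alpha\le a\le1}\Big\{\frac12\int_a^1\Big(\frac1t-1-\frac\beta{t-\alpha}\Big)_+dt-I_\infty(a)\Big\},
\]
which is non-negative and non-increasing in $\alpha$. As $\alpha\uparrow b_-$, we have $a_\pm\to1-\sqrt\beta$ and $V(a_+)\to0$, whereas $I_\infty(1-\sqrt\beta)>0$. By (\ref{Imin2}) the difference vanishes near $b_-$.
\end{proof}

\section{The largest eigenvalue for sub-Gaussian entries of $C$}\label{sec-max}

\subsection{Large deviations for $\lmax$}
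Let $\Lambda(t)=\log\E[e^{tC_{11}}]$ and $\psi(t)=\Lambda(t)/t^2$, with $\psi(0)=\frac12$. In this section we assume that
\begin{equation}\label{reg}
\psi_\infty=\lim_{|t|\to\infty}\psi(t)\quad\text{exists and is finite.}
\end{equation}
Bounded entries satisfy this with $\psi_\infty=0$. Put $\psi_*=\sup_t\psi(t)$. For $z\in\ell^2$ and $\tau>0$ define
\[
\Lambda_z(t)=\sum_j\Lambda(z_jt),\qquad \Phi(z,\tau)=\inf_{\kappa\in\R}\Big\{\frac{\kappa\tau}2+\log\int e^{\Lambda_z(t)-\kappa t^2/2}\frac{dt}{\sqrt{2\pi}}\Big\}.
\]
For $\sigma>\sqrt{b_+}$ put
\[
\rho=\beta\sigma\int\frac{\mu_\beta(dt)}{\sigma^2-t},\qquad\rho'=\rho+\frac{1-\beta}\sigma .
\]
A \emph{profile} is a quadruple $p=(z,\gamma,z',\gamma')$ with $z,z'\in\ell^2$, $\gamma,\gamma'\ge0$, $\|z\|^2+\gamma\le1$ and $\|z'\|^2+\gamma'\le1$. For $r\ge0$ set
\begin{align*}
\tau&=\rho+r^2(1-\|z\|^2-\gamma),\qquad\tau'=\rho'+r^2(1-\|z'\|^2-\gamma'),\\
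Q&=\tfrac12\big(\tau\tau'+r^2\gamma\tau'+r^2\gamma'\tau\big)+r^4\psi_*\gamma\gamma'\\
&\qquad+r^4\psi_\infty\big(\|z\|^2\|z'\|^2+\|z\|^2\gamma'+\gamma\|z'\|^2\big),\\
\Gamma_\sigma(p,r)&=Q+\Phi(rz,\tau')+\beta\,\Phi(rz',\tau/\beta)-\tfrac\sigma2(\rho+\rho'+2r^2).
\end{align*}
The value $g(\sigma)=\Gamma_\sigma(p,0)$ does not depend on $p$.

\begin{theorem}\label{thm-max}
Assume (\ref{ass}), (\ref{reg}) and $0<\beta<\infty$. Then $\lmax$ satisfies the large deviation principle with speed $n$ and a good rate function $\Imax$. This function is infinite below $b_+$, vanishes at $b_+$, and for $\sigma^2>b_+$ is given by
\[
\Imax(\sigma^2)=\inf_p\,\sup_{r\ge0}\big(g(\sigma)-\Gamma_\sigma(p,r)\big).
\]
\end{theorem}

This is the rectangular counterpart of the result for Wigner matrices in \cite{CDG}, where such an extension is suggested. The separation into three scales follows that paper. We need no bound on $\Lambda''$.

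Sub-Gaussian tails are necessary for a non-zero rate. Without them, $\liminf_{t\to\infty}-t^{-2}\log\PP(|C_{11}|\ge t)=0$, and
\[
\PP(\lmax\ge\alpha)\ge\PP(|C_{11}|\ge t)^{\lceil\alpha n/t^2\rceil}\qquad\text{for }t^2\ge\alpha .
\]
The laws that we leave untreated are thus the sub-Gaussian ones for which $\psi(t)$ has no limit as $|t|\to\infty$.

\subsection{Two lemmas}
Let
\[
H=\frac1{\sqrt n}\begin{pmatrix}0&C\\C^T&0\end{pmatrix},
\]
whose largest eigenvalue is $\|H\|=\sqrt{\lmax}$. For $X=(x,y)\in\R^k\times\R^n$,
\begin{equation}\label{ann2}
\E\big[e^{-\frac n2\langle X,(\sigma-H)X\rangle}\big]=e^{n(\mathcal E(x,y)-\sigma\|X\|^2/2)},\qquad \mathcal E(x,y)=\frac1n\sum_{j,i}\Lambda(\sqrt n\,x_jy_i).
\end{equation}
Convexity gives $|\Lambda'(t)|\le4\psi_*|t|$. So $\mathcal E$ is Lipschitz on bounded sets, uniformly in $n$ and in the dimensions.

On $G_n\cap\{\|H\|\le\sigma-\eps\}$, the traces of the two diagonal blocks of $(n(\sigma-H))^{-1}$ tend to $\rho$ and $\rho'$, and
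\begin{equation}\label{det2}
\det(\sigma-H)^{-1/2}=e^{ng(\sigma)+o(n)}.
\end{equation}
To check (\ref{det2}), note that $\Phi(0,\tau)=\frac12\log(e\tau)$. The Marchenko--Pastur equation reads $\sigma=\beta/\rho+\rho'=1/\rho'+\rho$, and so $g'=-(\rho+\rho')/2$. This is also the derivative of $-\lim\frac1{2n}\log\det(\sigma-H)$, and both functions are $-\frac{1+\beta}2\log\sigma+o(1)$ as $\sigma\to\infty$.

\begin{lemma}\label{lem-en}
Let $x=\hat x+w+u$ and $y=\hat y+w'+u'$ be decompositions with disjoint supports. Suppose that $\hat x\to rz$ and $\hat y\to rz'$ in $\ell^2$, that $w,w'$ are intermediate with squared norms tending to $r^2\gamma,r^2\gamma'$, and that $u,u'$ are flat with squared norms tending to $\tau,\tau'$. Then
\[
\mathcal E(x,y)=Q+\frac1n\sum_i\Lambda_{rz}(\sqrt n\,u_i')+\frac1n\sum_j\Lambda_{rz'}(\sqrt n\,u_j)+\big[\mathcal E(w,w')-r^4\psi_*\gamma\gamma'\big]+o(1),
\]
and the bracket is at most $o(1)$.
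\end{lemma}

\begin{proof}
Split $\mathcal E=\sum x_j^2y_i^2\,\psi(\sqrt n\,x_jy_i)$ into nine blocks, and recall that $\psi$ is bounded. Outside a set of weight $o(1)$, the argument of $\psi$ tends to $0$ in the blocks $(u,u')$, $(u,w')$, $(w,u')$. Likewise, its modulus tends to infinity in the blocks $(\hat x,\hat y)$, $(\hat x,w')$, $(w,\hat y)$. By the Lipschitz property, the blocks $(\hat x,u')$ and $(u,\hat y)$ give the two sums. In the block $(w,w')$ we have $\psi\le\psi_*$.
\end{proof}

In this section, $\QQ_X$ is the law under which the entries are independent and $C_{ji}$ is exponentially tilted with parameter $t_{ji}=\sqrt n\,x_jy_i$. We put $\ell_n(X)=\E_{\QQ_X}\|H\|$.

\begin{lemma}\label{lem-conc2}
Let $X,X'$ be bounded sequences with $\|X-X'\|\to0$. Then $\ell_n(X)-\ell_n(X')\to0$ and $\E_{\QQ_X}\big|\|H\|-\ell_n(X)\big|\to0$.
\end{lemma}

\begin{proof}
Realize the tilted entries as variables $Y_t$, non-decreasing in $t$, by the quantile coupling. For fixed $h$ and $|t|\to\infty$, (\ref{reg}) gives
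\[
\log\E\big[e^{ht(Y_t-2\psi_\infty t)}\big]=(\psi_\infty h^2+o(1))\,t^2 .
\]
The Chernoff bound with small $h$ of both signs yields $\|Y_t-2\psi_\infty t\|_{L^2}=o(|t|)$.

Let $\bar t$ be the point of $[-T,T]$ nearest to $t$, and let $\widetilde Y_t=Y_{\bar t}+2\psi_\infty(t-\bar t)$. Then $\|Y_t-\widetilde Y_t\|_{L^2}\le\eps_T|t|$, where $\eps_T\to0$ as $T\to\infty$. Since $\sum t_{ji}^2=O(n)$, replacing $Y$ by $\widetilde Y$ changes $\|H\|$ by $O(\eps_T)$ in $L^2$. It thus suffices to treat the matrix $\widetilde C(X)$ with entries $\widetilde Y_{t_{ji}}$, for fixed $T$. Its centered entries have uniformly bounded moments of each order.

Let $v,v'$ be top singular vectors of $\widetilde C$. Resampling one entry, with change $D_{ji}$, lowers $\|\widetilde C\|$ by at most $|v_jv_i'D_{ji}|$. The Efron--Stein inequality \cite{BLM} gives
\[
{\rm Var}\,\|\widetilde C\|\le\E\max D_{ji}^2\le\Big(\sum\E D_{ji}^8\Big)^{1/4}=O(\sqrt n),
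\]
which proves concentration.

Next, let $\Delta=\widetilde C(X)-\widetilde C(X')$. We have $\sum(t_{ji}-t_{ji}')^2=o(n)$, and $\E\widetilde Y_t$ is Lipschitz in $t$, so $\|\E\Delta\|_{\rm HS}=o(\sqrt n)$. By monotonicity,
\[
\E|Y_{\bar t}-Y_{\bar t'}|=|\Lambda'(\bar t)-\Lambda'(\bar t')|=O(|t-t'|).
\]
By Cauchy--Schwarz, the entries of $M=\Delta-\E\Delta$ therefore have second and fourth moments $O(|t_{ji}-t_{ji}'|^{1/2})$. Lata\l a's inequality \cite{L} states that, for independent centered entries and a universal $c$,
\[
\E\|M\|\le c\Big[\max_j\Big(\sum_i\E M_{ji}^2\Big)^{1/2}+\max_i\Big(\sum_j\E M_{ji}^2\Big)^{1/2}+\Big(\sum_{j,i}\E M_{ji}^4\Big)^{1/4}\Big].
\]
By H\"older's inequality, the right side is $o(\sqrt n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-max}}
For unit vectors $x,y$ we have $\PP(\langle x,Cy\rangle\ge t\sqrt n)\le e^{-nt^2/(4\psi_*)}$. A net argument then gives exponential tightness. Lemma \ref{lem-esd} handles values below $b_+$, and $\lmax\to b_+$ in probability \cite{YBK}. By \cite[Theorem 4.1.11]{DZ}, it remains to prove local bounds at each $\sigma>\sqrt{b_+}$.

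\medskip\noindent{\bf Upper bound.}
Apply Lemma \ref{lem-prof} to the top singular vectors $v,v'$ on $E_n=G_n\cap\{|\|H\|-\sigma|\le\eps_n\}$, where $\eps_n\to0$. This gives a profile $p$ and index sets $N,N'$. Let $A=\sigma+\eta_n-H$, with $\eta_n\ge2\eps_n$ tending slowly to zero, and let $\xi$ be centered normal with covariance $(nA)^{-1}$. The two blocks of $\xi$ have squared norms tending to $\rho$ and $\rho'$ in probability.

On $G_n$, only $o(n)$ eigenvalues of $H$ exceed $(\sigma+\sqrt{b_+})/2$. Hence $\xi=\xi'+o(1)$ in probability, where $\xi'$ is normal with covariance $O(1/n)$. With probability at least $\frac12$, we have $n\sum_j(\xi_j')^4=O(1)$, so that $\xi'$ is flat. With probability tending to one, its restriction to $N\cup N'$ and its inner products with the flat parts of $v,v'$ are $o(1)$.

Fix $r\ge0$. For such $\xi$, the vector $X=r(v,v')+\xi$ lies in a deterministic set $B_n$ whose elements are, uniformly, within $o(1)$ of vectors as in Lemma \ref{lem-en}. Since $\|A(v,v')\|\to0$, we obtain as in Section \ref{sec-up}
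\[
\PP(E_n)\,e^{ng(\sigma)+o(n)}\le\int_{B_n}e^{n(\mathcal E(x,y)-\sigma\|X\|^2/2)}m(dX).
\]
On $B_n$ we have $\|X\|^2=\rho+\rho'+2r^2+o(1)$. By Lemma \ref{lem-en} and the Lipschitz property,
\[
n\mathcal E(x,y)\le nQ+\sum_{i\notin N'}\Lambda_{rz}(\sqrt n\,y_i)+\sum_{j\notin N}\Lambda_{rz'}(\sqrt n\,x_j)+o(n).
\]
Insert the factor $\exp\big(\frac{\kappa n}2(\tau'-\sum_{i\notin N'}y_i^2)\big)=e^{o(n)}$, and a similar one for $x$. Integrate each coordinate outside $N\cup N'$ over $\R$, and optimize the two multipliers. The $o(n)$ remaining coordinates range over a bounded ball and contribute at most $e^{o(n)}$. The integral is thus at most $e^{n\Gamma_\sigma(p,r)+o(n)}$. As $r$ is arbitrary, the upper bound follows.

\medskip\noindent{\bf Lower bound.}
Fix a profile $p$ and a finite $R>\sup_r(g(\sigma)-\Gamma_\sigma(p,r))$; note that $R>0$. Let $\eps>0$ satisfy $\sigma-3\eps>\sqrt{b_+}$. Consider the path of parameters $\theta=(\sigma',r)$ that goes from $(\sigma_1,0)$ to $(\sigma,0)$ and then to $(\sigma,r_1)$. The large constants $\sigma_1,r_1$ depend only on $R,\eps,\sigma,\beta$ and the law of the entries.

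Define $\Phi_L$ like $\Phi$, with the integral restricted to $[-L,L]$. For $\tau<L^2$ the function of $\kappa$ is strictly convex and coercive. Its minimizer defines a probability density on $[-L,L]$, proportional to $e^{\Lambda_z(t)-\kappa t^2/2}$, with second moment $\tau$. This density and $\Phi_L$ depend continuously on $(z,\tau)$. Also $\Phi_L\uparrow\Phi$, because the sublevel sets in $\kappa$ are compact and nested.

Let $\widetilde\Gamma(\theta)$ be $\Gamma_{\sigma'}(p,r)$ with $\Phi_L$ in place of $\Phi$ and $\psi(t_*)$ in place of $\psi_*$. By compactness of the path, we can fix $t_*\ne0$ and $L$ such that
\[
\widetilde\Gamma(\theta)>g(\sigma')-R\qquad\text{along the whole path.}
\]

We now build $X_n(\theta)=(x,y)$. In each of $x,y$, reserve $\lfloor n^{2/3}\rfloor$ coordinates and fill them as follows, padding with zeros.
\begin{itemize}
\item In $x$, put the first $\lfloor\log n\rfloor$ entries of $rz$, followed by $\lfloor r^2\gamma\sqrt n\rfloor$ entries $n^{-1/4}$.
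\item In $y$, put the first $\lfloor\log n\rfloor$ entries of $rz'$, followed by $\lfloor r^2\gamma'\sqrt n/t_*^2\rfloor$ entries $t_*n^{-1/4}$.
\end{itemize}
The other coordinates of $\sqrt n\,x$ and $\sqrt n\,y$ are equally spaced quantiles of the densities belonging to $\Phi_L(rz',\tau/\beta)$ and $\Phi_L(rz,\tau')$, respectively. If $\theta_n\to\theta$, then $\|X_n(\theta_n)-X_n(\theta)\|\to0$.

Let $B_n(\theta)$ be the set of vectors within $\delta_n$ of a blockwise rearrangement of $X_n(\theta)$, where $\delta_n\to0$ slowly. An i.i.d.\ sample from a density on $[-L,L]$, divided by $\sqrt n$, is with high probability within $o(1)$ of a rearrangement of its rescaled quantiles. By the law of large numbers for the log-density, $\log m(B_n(\theta))$ is at least the sum of the entropies of the unreserved coordinates, relative to $dt/\sqrt{2\pi}$, minus $o(n)$. For the density belonging to $\Phi_L(z,\tau)$, the entropy plus the mean of $\Lambda_z$ equals $\Phi_L(z,\tau)$. Hence (\ref{ann2}) and Lemma \ref{lem-en} give, for large $n$,
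\begin{equation}\label{mass}
\int_{B_n(\theta)}\E\big[e^{-\frac n2\langle X,(\sigma'-H)X\rangle}\big]m(dX)\ge e^{n\widetilde\Gamma(\theta)-o(n)}\ge e^{n(g(\sigma')-R)}.
\end{equation}
By Lemma \ref{lem-conc2}, $\|H\|-\ell_n(X_n(\theta))\to0$ in $\QQ_X$-probability, uniformly in $X\in B_n(\theta)$.

For $\sigma_1$ large, the path starts near $X=0$. Since $\ell_n(0)\to\sqrt{b_+}$, it starts with $\ell_n<\sigma-2\eps$. Suppose that it also ends with $\ell_n\le\sigma-2\eps$ for infinitely many $n$. Then $\QQ_X(\|H\|\le\sigma-\eps)\ge\frac12$ on $B_n(\sigma,r_1)$, so the left side of (\ref{mass}) is at most
\[
2\int_{\|X\|\ge r_1}e^{-n\eps\|X\|^2/2}m(dX)\le2e^{-n\eps r_1^2/4}(2/\eps)^{(n+k)/2}.
\]
For $r_1$ large this contradicts (\ref{mass}).

Consequently, every subsequence has a further one along which $\ell_n(X_n(\theta))\to\sigma-2\eps$ for some fixed $\theta$. Let $E_n=G_n\cap\{\sigma-3\eps\le\|H\|\le\sigma-\eps\}$. The density $d\QQ_X/d\PP$ has second moment $e^{O(n)}$, so $\QQ_X(G_n^c)\to0$. Thus $\QQ_X(E_n)\ge\frac12$ on $B_n(\theta)$. By (\ref{det2}), the left side of (\ref{mass}) is at most $2\PP(E_n)e^{ng(\sigma')+o(n)}$. Hence $\PP(E_n)\ge e^{-nR-o(n)}$, which completes the proof. \qed

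\section{The phase transition for $C_{ij}=\pm1$}\label{sec-pm}

Now let $C_{ij}=\pm1$ with equal probability. For $x=(1,1)/\sqrt2$, the functions $\phi_x$ and $J_x$ are
\[
\phi^{(2)}(s)=\frac{1+e^{-s}}2,\qquad\It(\alpha)=\frac\alpha2\log\alpha+\frac{2-\alpha}2\log(2-\alpha),
\]
and the supremum is attained at $s(\alpha)=\log\frac{2-\alpha}\alpha$.

The difference $\IG-\It$ is convex on $(0,\frac23]$ and strictly concave on $[\frac23,1]$. It is infinite at $0$ and has a double zero at $1$. So it has exactly one zero $\alpha^*$ in $(0,1)$, and evaluation gives $0.253<\alpha^*<0.254$. Write $I^*=\IG(\alpha^*)<0.314$.

\begin{theorem}\label{thm-pm}
Let $C_{ij}=\pm1$ with equal probability.

\noindent(a) $I_\infty=\It$ on $[0,\alpha^*]$, and $I_\infty=\IG$ on $[\alpha^*,1]$.

\noindent(b) For each $k\ge3$ there is an $\alpha_k^*\in[\alpha^*,1)$ such that $I_k=\It$ on $[0,\alpha_k^*]$ and $\IG\le I_k<\It$ on $(\alpha_k^*,1)$. The sequence $\alpha_k^*$ is non-increasing and tends to $\alpha^*$.

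\noindent(c) For $0\le\beta<1$ and $0<\alpha<b_-$,
\[
\lim_{n\to\infty}-\frac1n\log\PP(\lmin\le\alpha)=\min_{\alpha\le a\le1}\Big\{\It(a)+\frac12\int_\alpha^a\Big(\frac1t-1-\frac\beta{t-\alpha}\Big)_+dt\Big\}.
\]
For $\beta>0$, the threshold $\alpha_c$ of Corollary \ref{cor-thr} is strictly positive.
\end{theorem}

Parts (a) and (b) are Conjecture 4.3 of \cite{FHK} on the smallest eigenvalue. The strict inequality there has to be read for $k\ge3$ and $\alpha\ne1$, because $I_2=\It$ and all rates vanish at $1$. Both parts will be deduced from an inequality at a single point.

\begin{proposition}\label{prop-pt}
For every finitely supported unit vector $x$, $J_x(\alpha^*)\ge I^*$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm-pm}}
We use Descartes' rule of signs \cite[Part V]{PS} in two forms. The number of real zeros of a finite exponential sum, and the number of positive zeros of an entire power series, are at most the number of sign changes of the coefficients. Zeros are counted with multiplicity.

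\begin{lemma}\label{lem-cross}
Let $x$ be a finitely supported unit vector and $0<\alpha'<\alpha<1$. If $J_x(\alpha)\ge\It(\alpha)$, then $J_x(\alpha')\ge\It(\alpha')$.
\end{lemma}

\begin{proof}
Write $\phi_x(s)-\phi^{(2)}(s)=\sum_{v\ge0}c_ve^{-sv/2}$, which we may assume is not identically zero. Only $c_0$ and $c_2$ can be negative. There are thus at most three sign changes, and three only if $c_0<0$. There is a double zero at $s=0$. Hence there is at most one positive zero, and if it exists, the sign passes there from positive to negative. So if $\phi_x\le\phi^{(2)}$ at some $s>0$, the same holds on $[s,\infty)$.

If the supremum defining $J_x(\alpha)$ is not attained, then $\alpha\le\min S_x^2$ and $J_x(\alpha')=\infty$. Otherwise it is attained at some $s>0$, and the hypothesis forces $\phi_x(s)\le\phi^{(2)}(s)$. If $s\le s(\alpha')$, use $s(\alpha')$ in the definition of $J_x(\alpha')$. If $s>s(\alpha')$, then
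\[
J_x(\alpha')\ge\It(\alpha)+\tfrac12s(\alpha-\alpha')\ge\It(\alpha'),
\]
because the slope of $\It$ on $[\alpha',\alpha]$ has modulus at most $s(\alpha')/2$.
\end{proof}

By Proposition \ref{prop-pt} and Lemmas \ref{lem-cross} and \ref{lem-I}, $I_k=I_\infty=\It$ on $(0,\alpha^*]$ for all $k\ge2$. By monotonicity this extends to $\alpha=0$. The monotone function $\IG-I_\infty$ then vanishes at $\alpha^*$ and at $1$, and hence in between. This proves (a).

For (b), put $\alpha_k^*=\sup\{\alpha<1:I_k(\alpha)=\It(\alpha)\}$. The variance of $S_x^2$ is $\frac43$ for $x=(1,1,1)/\sqrt3$ and $1$ for $x=(1,1)/\sqrt2$, so $\alpha_k^*<1$. Lemma \ref{lem-cross}, part (a) and $I_k\downarrow I_\infty$ give all of (b), except the equality at $\alpha_k^*$ itself.

That equality follows from the continuity of $J_x$, unless $\alpha_k^*=\min S_x^2$. In this case $J_x(\alpha_k^*)=-\log\PP(S_x^2=\alpha_k^*)$. Let $x$ have $d$ non-zero entries. For $d=2$ the probability is $\frac12$. For $d\ge3$, Sperner's theorem and its equality case show that it is at most $\frac58$, unless $d=3$ and the entries have equal moduli. In that case it is $\frac34$ and $\alpha_k^*=\frac13$. Since $\log\frac85>I^*$ and $\log\frac43>\It(\frac13)$, part (b) follows.

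For (c), insert $I_\infty=\min\{\IG,\It\}$ into (\ref{Imin}). With $\IG$ the minimum is attained at $a=1$, where $\IG=\It$, so $\IG$ can be dropped. Finally, the rate is at most $\log2$, while $V(a_+)\to\infty$ as $\alpha\downarrow0$. Hence $\alpha_c>0$. \qed

\subsection{Proof of Proposition \ref{prop-pt}}
We may assume $x_1\ge x_2\ge\cdots\ge0$. Put
\[
r_j=\frac{x_j}{x_1}\le1,\qquad Y=\sum_{j\ge2}r_jC_{j1},\qquad b=\E[Y^2]=x_1^{-2}-1 .
\]
We distinguish three ranges of $b$.

\medskip\noindent{\bf Case 1: $b\le1.3$.}
Let $\theta=0.96$ and $h(v)=e^{-\theta(1+v)/2}\cosh(\theta\sqrt v)$, so that $\phi_x(\theta(1+b))=\E[h(Y^2)]$. Let
\[
P(v)=h(1)+h'(1)(v-1)+(v-1)^2\big(c_2+c_3(v-7)\big)
\]
be the cubic that agrees with $h$ to first order at $1$ and at $7$. To five decimals,
\[
h(1)=0.57330,\quad h'(1)=-0.07037,\quad h(7)=0.13710,\quad h'(7)=-0.04124 .
\]
Hence $-0.0004<c_2<0<c_3<0.001$, and $P(0)>0.63>h(0)$.

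We claim that $h\le P$ on $[0,\infty)$. We have
\[
e^{\theta(1+v)/2}\big(P(v)-h(v)\big)=\sum_{j\ge0}\frac{(\theta v/2)^j}{j!}\big(P_1(j)-d_j\big),\qquad d_j=\frac{\theta^j}{(2j-1)!!},
\]
where $P_1$ is a cubic polynomial. The fourth difference $d_j-4d_{j+1}+6d_{j+2}-4d_{j+3}+d_{j+4}$ is positive for $j\ge2$, since then $d_{j+1}<d_j/5$. It is also positive for $j=1$, since $1-\frac43\theta+\frac25\theta^2-\frac4{105}\theta^3>0$. So the fourth differences of $P_1(j)-d_j$ change sign at most once, and the sequence itself at most five times.

Thus $P-h$ has at most five positive zeros. Their number is even, because $P-h$ is positive at $0$ and for large $v$. The double zeros at $1$ and $7$ are therefore the only ones, which proves the claim.

Next, put $q_4=\sum_{j\ge2}r_j^4$ and $q_6=\sum_{j\ge2}r_j^6$. From $\E Y^4=3b^2-2q_4$ and $\E Y^6=15b^3-30bq_4+16q_6$ we get
\[
\E\big[(Y^2-1)^2(Y^2-7)\big]=15b^3-27b^2+15b-7+(18-30b)q_4+16q_6 .
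\]
We show that this is non-positive.
\begin{itemize}
\item For $b\le1$, the bounds $q_6\le bq_4$ and $q_4\le b^2$ show that it is at most $(b-1)^2(b-7)$.
\item For $1\le b\le1.3$, use $q_6\le q_4$ to obtain a bound that is linear in $q_4\in[0,b]$. At $q_4=0$ this bound increases with $b$ and equals $-0.175$ at $b=1.3$. At $q_4=b$ it equals $(b-1)(15b^2-42b+7)\le0$.
\end{itemize}
Let $\alpha_0=2/(1+e^{2\theta})=0.2557\ldots$. Then $h(1)=\phi^{(2)}(2\theta)$ and $h'(1)=-\frac12\theta\alpha_0h(1)$, so
\[
\phi_x(\theta(1+b))\le\E[P(Y^2)]\le h(1)+h'(1)(b-1)\le\phi^{(2)}(2\theta)\,e^{-\theta\alpha_0(b-1)/2}.
\]
Hence $J_x(\alpha_0)\ge-\theta\alpha_0-\log\phi^{(2)}(2\theta)=\It(\alpha_0)$. As $\alpha_0>\alpha^*$, Lemma \ref{lem-cross} gives $J_x(\alpha^*)\ge I^*$.

\medskip\noindent{\bf Case 2: $1.3\le b\le2$.}
Put $c=\pi^2/32$ and $\Pi(u)=\prod_{j\ge2}\cos(r_ju)$. We bound $e^{-y^2/2}$ by $\sum_{l\in\mathbb Z}e^{-(y+8l)^2/2}$ and apply Poisson summation:
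\[
\phi_x(1+b)\le\frac{\sqrt{2\pi}}8\sum_{l\in\mathbb Z}e^{-cl^2}\cos\Big(\frac{\pi l}4\Big)\,\Pi\Big(\frac{\pi l}4\Big).
\]
Since $0\le\cos u\le e^{-u^2/2}$ on $[0,\pi/2]$, we have $\Pi(\pi/4)\le e^{-cb}$. We also claim that
\[
-\Pi(3\pi/4)\le2^{-1/2}e^{-9c(b-1)}.
\]
A factor of $\Pi(3\pi/4)$ is negative only if $r_j>\frac23$, and its modulus is then at most $2^{-1/2}$. As $b\le2$, a negative product has one or three negative factors. With one, the claim follows by bounding the other factors as before. With three, the mean of these $r_j$ is at most $\sqrt{2/3}$. The AM--GM inequality and concavity of the sine then bound the modulus of the product by
\[
\sin^3\Big(\frac{3\pi}4\Big(\sqrt{\tfrac23}-\tfrac23\Big)\Big)<0.042<2^{-1/2}e^{-9c}.
\]

The terms $l=\pm2$ vanish. Using $|\Pi|\le1$ for $|l|\ge4$, we obtain
\[
\phi_x(1+b)\le U(b):=0.3181+0.3256\,e^{-cb}+0.0196\,e^{-9c(b-1)}.
\]
It suffices to show that $U(b)\le T(b):=\exp(-I^*-\frac12(1+b)\alpha^*)$. The ratio $U/T$ is convex in $b$, so only the endpoints need checking. The function $\IG(\alpha)+\frac12(1+b)\alpha$ is convex in $\alpha$, and evaluating it at $0.253$ and $0.254$ bounds $T$ from below. We find
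\[
U(1.3)<0.545<0.546<T(1.3),\qquad U(2)<0.496<0.499<T(2).
\]

\medskip\noindent{\bf Case 3: $b\ge2$.}
Now $x_j^2\le\frac13$ for all $j$. We show that $\phi_x(s)\le(1+s)^{-1/2}$ for $0<s\le3$. The choice $s=1/\alpha^*-1$ then gives $J_x(\alpha^*)\ge I^*$.

As in Haagerup's work on the Khintchine inequality \cite{H}, apply H\"older's inequality with exponents $x_j^{-2}$ to $\phi_x(s)=\E\prod_j\cos(\sqrt s\,x_jZ)$. It is then enough to show that $\E|\cos(\sqrt{s/q}\,Z)|^q\le\E e^{-sZ^2/2}$ for all $q\ge3$. This follows from
\begin{equation}\label{haag}
\int_0^\infty\Big(|\cos u|^q-e^{-qu^2/2}\,1\{u\le\tfrac43\}\Big)e^{-qu^2/(2s)}\,du\le0 .
\end{equation}
The bracket is non-positive up to $\frac43$ and non-negative afterwards. So it suffices to prove (\ref{haag}) for $s=3$.

In the spirit of \cite{NP}, we next reduce to $q=3$. Let $f(u)=|\cos u|e^{-u^2/6}$, $g(u)=e^{-2u^2/3}$ and $y=g(\frac43)=e^{-32/27}$. On $[0,\frac43]$ we have $f\le g$ and $y\le g$, so
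\[
f^q-g^q\le y^{q-3}(f^3-g^3).
\]
For $u\ge\frac43$ we have $f\le y$, and hence $f^q\le y^{q-3}f^3$. Indeed, $f\le g$ up to $\pi/2$; on $[\pi/2,3\pi/2]$ we have $f\le e^{-(u-\pi)^2/2-u^2/6}\le e^{-\pi^2/8}<y$; and beyond that, $f\le e^{-u^2/6}<y$.

For $q=s=3$, (\ref{haag}) states that $\E|\cos Z|^3\le\frac12\PP(|Z|\le\frac83)$. The right side exceeds $0.496$. The Fourier series of $|\cos u|^3$ begins with $\frac4{3\pi}+\frac8{5\pi}\cos2u$, and all its coefficients have modulus below $1$. Therefore
\[
\E|\cos Z|^3\le\frac4{3\pi}+\frac8{5\pi}e^{-2}+\sum_{l\ge2}e^{-2l^2}<0.494 .
\]
This completes the proof. \qed

\end{document}
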